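# A short elementary proof of the Kirsch–Simon theorem on the forced Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirsch and Simon proved that every solution of the forced Burgers equation with bounded velocity potential converges uniformly to a unique stationary solution, provided the associated Schrödinger operator has a ground state bounded above and below. We give a short, self-contained proof that uses neither large-time heat kernel estimates nor the De Giorgi–Nash–Moser theorems. An averaging argument shows that large-time limits are stationary. A doubling inequality for the product of the masses of two truncations shows that they are trivial. The forcing potential need only be bounded and measurable.

## 1. Introduction

Let $d\ge1$, let $V:\mathbb R^d\to\mathbb R$ be bounded and Borel, and put $H=-\frac12\Delta+V$. The forced Burgers equation is
$$
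\partial_tu+\tfrac12\nabla|u|^2=\tfrac12\Delta u+\nabla V. \tag{1}
$$
Call an initial datum *admissible* if it has the form $\nabla\psi_0$ with $\psi_0$ bounded. As in [KS], its *solution* is the Cole–Hopf solution
$$
u(\cdot,t)=-\nabla\log\big(e^{-tH}e^{-\psi_0}\big).
$$

**Theorem.** *Suppose that $H\Omega=E\Omega$ in distributions, for some $E\in\mathbb R$ and some continuous $\Omega$ with $0<a\le\Omega\le b$. Then $u_\infty=-\nabla\Omega/\Omega$ is the unique admissible datum whose solution is independent of $t$. Moreover, there is a function $\delta(t)$, independent of the datum and tending to $0$ as $t\to\infty$, such that every solution with admissible datum satisfies*
$$
\sup_x|u(x,t)-u_\infty(x)|\le\frac ba\,e^{\sup\psi_0-\inf\psi_0}\,\delta(t)\qquad(t\ge1).
$$

This contains the main result of Kirsch and Simon [KS, Theorem 1.3], who also assume that $V$ is $C^1$ and uniformly Hölder continuous. (The sign of $u_\infty$ is that of their formula (1.12).) It contains their Theorem 1.1, on periodic $V$, as well: take for $\Omega$ the positive lowest eigenfunction of $H$ on the torus.

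### Previous proofs

Earlier results, beginning with Sinai [Si], required $e^{-\psi_0}$ to have some kind of spatial average. Kirsch and Simon removed this requirement by observing that it suffices to prove decay of the gradient of $w=\Omega^{-1}e^{-t(H-E)}e^{-\psi_0}$. This function solves
$$
\Omega^2\partial_tw=\tfrac12\nabla\cdot(\Omega^2\nabla w).
$$
We keep this reduction. Their proof of the decay uses Davies' Gaussian bounds, interpolation in complex time, and a gradient estimate for fundamental solutions quoted from Porper and Eidel'man [PE]. For periodic $V$ they indicate how Bloch waves can replace the last ingredient.

The shortest alternative I know is to apply Nash's Hölder estimate [N, FS] to $w$ on cylinders of radius $\sqrt t$, followed by a local gradient estimate. That leaves all the difficulty inside Nash's theorem. Varadhan's lemma, in Pinchover's form [P], gives local decay of oscillations by a soft argument. It requires recurrence of the product diffusion, which here means $d=1$.

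Even the uniqueness assertion amounts to the Liouville theorem for $\nabla\cdot(\Omega^2\nabla w)=0$. This is normally deduced from De Giorgi–Nash–Moser theory; see [M, Ti, KL] for short proofs of elliptic Hölder continuity, and [AK] for a recent account.

### What is new

The contribution is the proof, which rests on two lemmas.

* **Lemma 1** says that $w(\cdot,t+h)-w(\cdot,t)\to0$ uniformly. It follows from one telescoping sum, and it makes the problem elliptic.
* **Lemma 2** is the Liouville theorem. We obtain it by testing the equation with two kinds of test function and multiplying the resulting inequalities.

No scale-invariant pointwise estimate is proved or quoted. In particular, there is no $L^2\to L^\infty$ bound for subsolutions, no iteration over levels or exponents, and no Harnack inequality. The tools are the Feynman–Kac and Duhamel formulas, the Arzelà–Ascoli theorem, and two elementary inequalities whose proofs are included.

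The statements of both lemmas are of classical type. Lemma 1 is a case of the zero–two law [OS, F], and comparing a positive solution with its time shifts is also the idea of [KT]. In Lemma 2, the logarithmic test function is Moser's [M], and the principle that a subsolution with thin support grows quickly is that of Landis's growth lemmas [L]. Multiplying quantities attached to two disjointly supported subsolutions follows Alt, Caffarelli and Friedman [ACF]; see [To] for measurable coefficients. I have not seen these ideas combined into the proof of the Liouville theorem given here.

Like the statements in [KS], our theorem asserts no rate. The heat kernel proofs do yield a power rate, which our compactness argument does not.

## 2. Setup

Subtracting $E$ from $V$ changes neither (1) nor $u$, so assume $E=0$. Let
$$
M=\sup|V|,\qquad G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}.
$$
Operators act on bounded Borel functions, and $\|\cdot\|$ denotes the supremum norm or the corresponding operator norm.

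The semigroup $S_t=e^{-tH}$ is given by the Feynman–Kac formula
$$
S_tf(x)=\mathbb E\Big[e^{-\int_0^tV(x+W_s)\,ds}f(x+W_t)\Big],
$$
where $W$ is Brownian motion (see [S]). It satisfies
$$
e^{-Mt}\,G_t*f\le S_tf\le e^{Mt}\,G_t*f\qquad(f\ge0), \tag{2}
$$
$$
S_tf=G_t*f-\int_0^tG_r*(VS_{t-r}f)\,dr. \tag{3}
$$
By Duhamel's formula and Gronwall's inequality, $S_tf$ is the only solution of $\partial_t\varphi=-H\varphi$ with initial value $f$ that is bounded on bounded time intervals. In particular, $S_t\Omega=\Omega$. Hence
$$
P_tf=\Omega^{-1}S_t(\Omega f)
$$
defines a positivity preserving semigroup with $P_t1=1$, and so $\|P_t\|=1$.

**Smoothing in unit time.** Put
$$
\|g\|_*=\|g\|+\|\nabla g\|+\sup_{x\ne y}\frac{|\nabla g(x)-\nabla g(y)|}{|x-y|^{1/2}}.
$$
We have $\|\nabla^kG_r\|_{L^1}=C_kr^{-k/2}$ and $\min(r^{-1/2},\ell r^{-1})\le\ell^{1/2}r^{-3/4}$ for $\ell>0$. Therefore
$$
\|G_r*g\|_*\le Cr^{-3/4}\|g\|\qquad(0<r\le1).
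$$
This is integrable in $r$, so (3) gives $\|S_1f\|_*\le C\|f\|$. Taking $f=\Omega$ shows that $\|\Omega\|_*<\infty$. Since $\Omega\ge a$, the quotient rule gives
$$
\|P_1f\|_*\le C\|f\|. \tag{4}
$$

**The equation for $P_tf$.** For $t\ge1$ and every compactly supported Lipschitz function $\zeta$,
$$
\int\Omega^2\zeta\,(P_{t+1}f-P_tf)\,dx=-\frac12\int_0^1\!\!\int\Omega^2\,\nabla P_{t+s}f\cdot\nabla\zeta\,dx\,ds. \tag{5}
$$
To see this, let $\varphi=S_t(\Omega f)$. Test $\partial_t\varphi=-H\varphi$ with $\Omega\zeta$, test $0=-H\Omega$ with $\varphi\zeta$, and subtract. The terms containing $V$ or $\nabla\varphi\cdot\nabla\Omega$ cancel. Then use $\Omega\nabla\varphi-\varphi\nabla\Omega=\Omega^2\nabla(\varphi/\Omega)$ and integrate in time.

**The Cole–Hopf formula.** For bounded $\psi_0$, the function $\varphi=S_te^{-\psi_0}$ lies between two positive multiples of $\Omega$. By (3), its gradient is locally bounded for $t>0$. The chain rule, applied to mollifications of $\varphi$, shows that $\psi=-\log\varphi$ satisfies
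$$
\partial_t\psi+\tfrac12|\nabla\psi|^2=\tfrac12\Delta\psi+V
$$
in distributions. Also $\psi(\cdot,t)\to\psi_0$ in $L^1_{\rm loc}$ as $t\downarrow0$, by (3). So $u=\nabla\psi$ does solve (1) with datum $\nabla\psi_0$.

## 3. Time increments vanish

**Lemma 1.** *For each $h>0$, $\|P_{t+h}-P_t\|\to0$ as $t\to\infty$.*

*Proof.* Let $D_t=P_{t+h}-P_t$. Since $D_{t+s}=P_sD_t$, the norm $\|D_t\|$ is nonincreasing. Call its limit $m$. Fix an integer $N\ge2$ and put
$$
A=\frac1N\sum_{j=1}^NP_{jh},\qquad c=N^{-d/2}e^{-2MNh}\in(0,1).
$$
For $1\le j\le N$ we have $G_{jh}\le N^{d/2}G_{Nh}$, so (2) gives $cP_{jh}f\le P_{Nh}f$ for $f\ge0$. Thus $Q=P_{Nh}-cA$ preserves positivity. Since $Q1=1-c$, it has norm $1-c$.

The sum $AD_t$ telescopes, so
$$
D_{t+Nh}=QD_t+cAD_t=QD_t+\frac cN\big(P_{t+(N+1)h}-P_{t+h}\big).
$$
Taking norms and letting $t\to\infty$ gives $m\le(1-c)m+2c/N$. Hence $m\le2/N$ for every $N$, and $m=0$. ∎

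## 4. The Liouville theorem

Write $B_R$ for the ball of radius $R$ about $0$. We use two standard inequalities.

*Poincaré's inequality.* For $g\in C^1(\mathbb R^d)$,
$$
\iint_{B_R\times B_R}|g(x)-g(y)|^2\,dx\,dy\le C_dR^{d+2}\int_{B_R}|\nabla g|^2. \tag{P}
$$
Indeed, the integrand on the left is at most $4R^2\int_0^1|\nabla g(sx+(1-s)y)|^2ds$. Integrate first in $x$ when $s\ge\frac12$, and first in $y$ otherwise.

*The Faber–Krahn inequality, without the sharp constant.* For compactly supported Lipschitz $g$,
$$
\int g^2\le C_d\,|\{g\ne0\}|^{2/d}\int|\nabla g|^2. \tag{FK}
$$
Indeed, let $\mu=|\{g\ne0\}|>0$. By Cauchy–Schwarz, $|\hat g|^2\le\mu\int g^2$. So at least half of $\int|\hat g|^2=\int g^2$ comes from outside the centered ball of volume $1/(2\mu)$, where $|\xi|^2\ge c_d\mu^{-2/d}$. Now apply Plancherel's theorem to $\nabla g$. (This is the Fourier argument in [N].)

**Lemma 2.** *Let $\sigma$ be measurable with $a^2\le\sigma\le b^2$. Let $w\in C^1(\mathbb R^d)$ be bounded, and suppose that*
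$$
\int\sigma\,\nabla w\cdot\nabla\zeta=0
$$
*for all compactly supported Lipschitz $\zeta$. Then $w$ is constant.*

*Proof.* Suppose not, and normalize so that $\inf w=0$ and $\sup w=2$. For $0<\varepsilon<\frac12$, put
$$
v_1=(\varepsilon-w)_+,\qquad v_2=(w-1)_+,\qquad \theta_i(R)=R^{-d}\,|\{v_i>0\}\cap B_R|.
$$
Both $v_i$ take values in $[0,1]$, and neither vanishes identically. Let $\eta$ be a Lipschitz cutoff equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $|\nabla\eta|\le1/R$. Constants $C$ below depend only on $d,a,b$.

*Step 1: at each scale, one of the two supports is thin.* Let $g=\log(w+\varepsilon)$. The choice $\zeta=\eta^2/(w+\varepsilon)$ gives
$$
\int\sigma\eta^2|\nabla g|^2=2\int\sigma\eta\,\nabla g\cdot\nabla\eta.
$$
By Cauchy–Schwarz, the left side is at most $4\int\sigma|\nabla\eta|^2$. Hence $\int_{B_R}|\nabla g|^2\le CR^{d-2}$.

Now $g<\log(2\varepsilon)<0$ where $v_1>0$, and $g>0$ where $v_2>0$. Restricting the double integral in (P) to the product of these two sets gives
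$$
\theta_1(R)\,\theta_2(R)\le\frac{C}{|\log(2\varepsilon)|^2}\qquad\text{for all }R>0. \tag{6}
$$

*Step 2: thin support forces growth.* Let $v=v_i$ and take $\zeta=\eta^2v$. On $\{v>0\}$ we have $\nabla v=(-1)^i\nabla w$, and $\nabla\zeta=0$ almost everywhere on $\{v=0\}$. So $\int\sigma\nabla v\cdot\nabla(\eta^2v)=0$, which is the same as
$$
\int\sigma|\nabla(\eta v)|^2=\int\sigma v^2|\nabla\eta|^2.
$$
Applying (FK) to $\eta v$, we obtain
$$
\int_{B_R}v_i^2\le C\,\theta_i(2R)^{2/d}\int_{B_{2R}}v_i^2\qquad(i=1,2). \tag{7}
$$

*Step 3: multiply.* Put
$$
J(R)=\Big(\int_{B_R}v_1^2\Big)\Big(\int_{B_R}v_2^2\Big).
$$
By (6) and (7),
$$
J(R)\le C\,|\log(2\varepsilon)|^{-4/d}\,J(2R)\qquad\text{for all }R>0.
$$
Fix $\varepsilon$ so small that the coefficient is at most $8^{-d}$. Since $J(R)\le|B_R|^2$ for every $R$,
$$
J(R)\le8^{-dk}J(2^kR)\le2^{-dk}|B_R|^2\longrightarrow0\qquad(k\to\infty).
$$
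But $J(R)>0$ for large $R$, because both $v_i$ are continuous and not identically zero. This is a contradiction. ∎

## 5. Proof of the theorem

For $t\ge1$, let
$$
\delta(t)=\sup_{\|f\|\le1}\|\nabla P_tf\|,
$$
which is finite by (4). We claim that $\delta(t)\to0$.

Otherwise there are $\kappa>0$, times $t_n\to\infty$, points $x_n$ and functions $f_n$ with $\|f_n\|\le1$ such that $|\nabla P_{t_n}f_n(x_n)|\ge\kappa$. For $0\le s\le1$, put
$$
w_n^s(x)=(P_{t_n+s}f_n)(x_n+x),\qquad \sigma_n(x)=\Omega(x_n+x)^2.
$$
By (4), $\|w_n^s\|_*\le C$. By (4) and Lemma 1, for each fixed $s$,
$$
\|w_n^s-w_n^0\|_*\le C\,\|P_{t_n-1+s}-P_{t_n-1}\|\longrightarrow0. \tag{8}
$$

By Arzelà–Ascoli, along a subsequence $w_n^0\to w$ in $C^1_{\rm loc}$ and $\sigma_n\to\sigma$ locally uniformly. The limits satisfy $|w|\le1$, $|\nabla w(0)|\ge\kappa$ and $a^2\le\sigma\le b^2$. Translating (5) gives, for every compactly supported Lipschitz $\zeta$,
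$$
\int\sigma_n\zeta\,(w_n^1-w_n^0)\,dx=-\frac12\int_0^1\!\!\int\sigma_n\nabla w_n^s\cdot\nabla\zeta\,dx\,ds.
$$
By (8) and dominated convergence, $\int\sigma\nabla w\cdot\nabla\zeta=0$. Lemma 2 now says that $w$ is constant, contradicting $|\nabla w(0)|\ge\kappa$. This proves the claim.

Given a bounded $\psi_0$, put $f=e^{-\psi_0}/\Omega$. Then $S_te^{-\psi_0}=\Omega P_tf$ and $P_tf\ge\inf f>0$. Therefore
$$
|u(\cdot,t)-u_\infty|=\frac{|\nabla P_tf|}{P_tf}\le\frac{\sup f}{\inf f}\,\delta(t)\le\frac ba\,e^{\sup\psi_0-\inf\psi_0}\,\delta(t).
$$

Finally, $u_\infty=\nabla(-\log\Omega)$ is admissible, and its solution is stationary because $S_t\Omega=\Omega$. Any stationary solution with admissible datum equals its own limit, which is $u_\infty$. ∎

**Remark.** The uniqueness does not depend on defining solutions by the Cole–Hopf formula. Let $u=\nabla\psi$, with $\psi\in C^1$ bounded, be any time-independent distributional solution of (1). Then $\frac12\Delta\psi-\frac12|\nabla\psi|^2+V$ is a constant $\lambda$. So $He^{-\psi}=\lambda e^{-\psi}$, and hence $S_te^{-\psi}=e^{-\lambda t}e^{-\psi}$. Thus $u$ is its own Cole–Hopf solution, and $u=u_\infty$.
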